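\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title[Brill--Noether loci in codimension two]
{Brill--Noether loci of pointed curves in codimension two in arbitrary
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

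\begin{abstract}
Over the complex numbers, Eisenbud and Harris proved that the pointed curves
carrying a linear series whose adjusted Brill--Noether number is at most $-2$
form a locus of codimension at least two in moduli. Their proof rests on flag
curves, for which the Brill--Noether theorem fails in positive characteristic.
We prove the theorem over an algebraically closed field of any characteristic.
The flag curves are replaced by a complete one-parameter family of totally
degenerate curves, whose smoothings we control by counting zeros of sections on
Berkovich skeleta. As an application, on a general curve in any characteristic,
every linear series has ramification weight at most $\rho+1$ at every point, and
a general linear series has only ramification points of weight one.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed
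field $k$, and let $\ell=(L,V)$ be a linear series on $C$ with $\deg(L)=d$ and
$\dim(V)=r+1$. If $C$ is general, then the Brill--Noether theorem gives
\[
 \rho(g,r,d):=g-(r+1)(g-d+r)\geq 0 .
\]
There is also a version with a marked point. For $x\in C(k)$, let
$a_0<\cdots<a_r$ be the orders of vanishing at $x$ of the nonzero elements of
$V$. The \emph{weight} and the \emph{adjusted Brill--Noether number} of $\ell$
at $x$ are
\[
 w(\ell,x):=\sum_{i=0}^r(a_i-i),\qquad
 \rho(\ell,x):=\rho(g,r,d)-w(\ell,x).
\]
If $(C,x)$ is general, then $\rho(\ell,x)\geq0$ for every $\ell$. Both
statements hold in any characteristic; see \cite{Os2}. We measure their failure
on a given pointed curve by the \emph{defect}
\[
 b(C,x):=\max_{\ell}\,\bigl(-\rho(\ell,x)\bigr),
\]
where $\ell$ runs through the linear series on $C$ of all degrees and
dimensions.

The pointed Brill--Noether theorem says nothing about the ramification points of
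a linear series, because these are not general points of $C$. To control them,
one has to know the defect along every divisor of the moduli space $\M_{g,1}$.
For $k=\mathbb{C}$, Eisenbud and Harris \cite[Theorem~1.1]{EH3} proved that the
defect is at most one outside a subset of codimension two. In characteristic
$p>0$, ramification can be much worse than a dimension count predicts. For
example, the Frobenius pencil on $\PP^1$ has weight $p-1$ at every point. This
leads to the following question, which to our knowledge has remained open.

\begin{Question}
\label{question}
Does the theorem of Eisenbud and Harris hold in positive characteristic? In
particular, is the weight of a linear series on a general curve at most
$\rho(g,r,d)+1$ at \emph{every} point?
\end{Question}

Our main result answers Question~\ref{question} affirmatively, with no condition
on $p$, $g$, $r$ or $d$.

\begin{Theorem}
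\label{thm:main}
Let $k$ be an algebraically closed field of any characteristic, and let
$g\geq1$. Then
\[
 B_g:=\{(C,x)\in\M_{g,1}\mid b(C,x)\geq2\}
\]
is closed, and each of its irreducible components has codimension at least two
in $\M_{g,1}$.
\end{Theorem}

Suppose that $g\geq2$. If $C$ carries a series with $\rho(g,r,d)\leq-2$, then
$(C,x)\in B_g$ for all $x$. Further, $B_g$ is too small to dominate $\M_g$. Thus
we obtain the following.

\begin{Corollary}
\label{cor:main}
Let $k$ be as in Theorem~\ref{thm:main}, and let $g\geq2$.
\begin{enumerate}
\item If $\rho(g,r,d)\leq-2$, then the curves that carry a linear series of
degree $d$ and dimension $r$ form a locus of codimension at least two in $\M_g$.
\item If $C$ is a general curve of genus $g$, then
$w(\ell,x)\leq\rho(g,r,d)+1$ for every linear series $\ell$ of degree $d$ and
dimension $r$ on $C$ and for every $x\in C(k)$.
\end{enumerate}
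\end{Corollary}

We also obtain a bound on dimensions, and with it a description of the
ramification of a general series. Let $G^r_d(C)$ denote the scheme of linear
series of degree $d$ and dimension $r$ on $C$.

\begin{Theorem}
\label{thm:ramification}
Let $C$ be a general curve of genus $g\geq2$ over $k$, and set
$\rho:=\rho(g,r,d)$.
\begin{enumerate}
\item For any $n\geq0$, the locus of pairs $(\ell,x)\in G^r_d(C)\times C$ with
$w(\ell,x)\geq n$ has dimension at most $\rho+1-n$.
\item Suppose that $\rho\geq0$, and let $\ell$ be a general member of any
irreducible component of $G^r_d(C)$. Then $\ell$ has only finitely many points
of positive weight, and each of them has weight one. If the characteristic of
$k$ does not divide $r+1$, their number is $(r+1)(d+r(g-1))$.
\end{enumerate}
\end{Theorem}

When $\rho=0$, assertion (2) applies to every member of $G^r_d(C)$. The
canonical series is one such case; for Weierstrass points in characteristic $p$,
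see \cite{Ne,SV}.

\medskip
We now compare these results with earlier work. In characteristic zero,
Theorem~\ref{thm:main} is the theorem of \cite{EH3}. Still in characteristic
zero, Edidin \cite{Ed} treated unpointed curves with $\rho\leq-3$, and Farkas
\cite{Fa} studied ramification at unassigned points. Our results are new in
positive characteristic. The characteristic-free theorems that we know of
concern general curves with at most two \emph{general} marked points
\cite{Os2,COP}. They are proved with chains of elliptic curves, which go back to
Welters \cite{We}, and they have tropical counterparts on chains of loops
\cite{CDPR,Pf}. One such chain shows that $B_g$ is a proper subset, but it
cannot exclude a divisorial component, since that component need not pass
through the chain.

Eisenbud and Harris exclude such a component by showing that it misses certain
complete test families, so that its class is zero (see also \cite{EH2}). We
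follow this strategy. Their main test family consists of \emph{flag curves},
that is, trees of rational curves with elliptic tails. In characteristic $p$, a
projective line with $g$ elliptic tails carries a limit pencil of degree $p$,
however large $g$ is (see \S\ref{subsec:flag}, and \cite{Os1} for related
phenomena). Cela and Lian \cite{CL} have recently pointed out the same obstacle
for another theorem proved with flag curves. Our task is to find test families
that survive in characteristic $p$.

\medskip
The proof of Theorem~\ref{thm:main} goes as follows. Suppose that $B_g$ contains
a divisor, and let $\overline{D}$ be its closure in $\Mbar_{g,1}$. Attaching a
fixed nodal cubic at the marked point gives a map $\Mbar_{g-1,1}\to\Mbar_{g,1}$.
By induction on $g$, the image of this map is disjoint from $\overline{D}$. This
forces the class of $\overline{D}$ to be a multiple of the cotangent class
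$\psi$. It remains to find one complete curve that is disjoint from
$\overline{D}$ and on which $\psi$ has nonzero degree.

The obvious candidates do not work. If $x$ moves along an elliptic component, it
passes through torsion points, where limit linear series may have arbitrarily
negative adjusted Brill--Noether number. If $x$ runs into a separating node, a
rational component with three special points appears, and Frobenius causes
trouble again. We therefore keep $x$ fixed and move the nodes. On $\PP^1$ with
marked points $0$ and $\infty$, we glue
\[
 1\sim q_1\qquad\text{and}\qquad t\sim q_2t ,
\]
where $q_1,q_2$ are algebraically independent and $t$ runs through $\PP^1$. We
show that a piece of this kind raises the defect by at most one. Indeed,
sections with unexpectedly few zeros on the piece give integer solutions $m$ of
an equation
\[
 c_0+c_1q_1^m+c_2q_2^m+c_3(q_1q_2)^m=0 ,
\]
and such an equation has at most three solutions in any characteristic. No
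derivative is taken, so inseparability plays no role.

\medskip
In \S\ref{sec:prelim} we recall what we need on linear series, Picard groups and
Berkovich curves. In \S\ref{sec:cut} we count the zeros of sections on one side
of a separating annulus. In \S\ref{sec:blocks} we prove a specialization
inequality for the defect. In \S\ref{sec:low} we treat $g\leq3$, and in
\S\ref{sec:proof} we prove Theorem~\ref{thm:main}. In \S\ref{sec:complementary}
we prove Theorem~\ref{thm:ramification} and discuss sharpness.

\subsection*{Notation and Conventions}
Smooth curves are connected and projective. Zeros and poles are counted with
multiplicity over an algebraic closure. A locus of negative dimension is empty.
We write $\Mbar_{g,1}$ for the stack of stable pointed curves over $k$. It is
smooth, proper and irreducible, and its coarse space is projective \cite{DM,Kn}.

Theorem~\ref{thm:main} is unaffected by an extension of algebraically closed
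ground fields. In \S\S\ref{sec:blocks}--\ref{sec:proof} we therefore assume that
$k$ has transcendence degree at least two over its prime field.
``Algebraically independent'' always refers to the prime field.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The defect of a pointed curve}
Let $(C,x)$ be a smooth pointed curve of genus $g\geq1$, and let $\ell=(L,V)$ be
a linear series of degree $d$ and dimension $r$. A nonzero $s\in V$ has
$d-\ord_x(s)$ zeros on $C\setminus\{x\}$. Let $e_0<\cdots<e_r$ be the values
taken by this number. We call them the \emph{zero numbers} of $\ell$. Since
$e_i=d-a_{r-i}$, we have
\begin{equation}
\label{eqn:rho}
 \rho(\ell,x)=\sum_{i=0}^re_i-rg-\frac{r(r+1)}2
 =g-\sum_{i=0}^r(g+i-e_i).
\end{equation}

\begin{Lemma}
\label{lemma:defect}
The maximum that defines $b(C,x)$ exists and is attained by a complete linear
series of degree $2g-1$. The function $b$ is upper semicontinuous on $\M_{g,1}$.
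\end{Lemma}

\begin{proof}
Take $N\geq0$ with $d+N\geq2g-1$. Let $e_0^*<\cdots<e_R^*$ be the zero numbers
of the complete series $|L(Nx)|$, so that $R=d+N-g$. Since $e_R^*\leq g+R$, we
have $e_i^*\leq g+i$ for all $i$. Since $V\subset H^0(L(Nx))$, we have
$e_i\geq e_i^*$ for $i\leq r$. Thus \eqref{eqn:rho} gives
$\rho(\ell,x)\geq\rho(|L(Nx)|,x)$.

If $\deg(M)\geq2g-1$, then $|M(x)|$ has the zero numbers of $|M|$ together with
$\deg(M)+1$. The new number contributes $0$ to the last sum in \eqref{eqn:rho}.
Hence it suffices to consider complete series of degree $2g-1$. Their weight at
$x$ is bounded, and it is upper semicontinuous on the relative Picard scheme.
This scheme is proper over $\M_{g,1}$, and the lemma follows.
\end{proof}

In particular $B_g$ is closed, and the defect does not change under an extension
of algebraically closed fields. For a curve over an arbitrary field, we define
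the defect over an algebraic closure.

\subsection{The Picard group of $\Mbar_{g,1}$}
Let $\lambda$ be the Hodge class and $\psi$ the cotangent class at the marked
point. Let $\Delta_0$ be the divisor of curves with a non-separating node. For
$1\leq i\leq g-1$, let $\Delta_i$ be the divisor of curves with a separating
node such that the marked point lies on a side of genus $i$. These divisors are
irreducible, and we write $\delta_i$ for their classes.

\begin{Theorem}[Arbarello--Cornalba, Moriwaki]
\label{thm:picard}
For $g\geq3$ and in any characteristic, the classes
$\lambda,\psi,\delta_0,\ldots,\delta_{g-1}$ form a basis of
$\Pic(\Mbar_{g,1})\otimes\QQ$.
\end{Theorem}

In characteristic zero this is proved in \cite{AC1}, and the classes are also
independent in cohomology \cite{AC2}, hence numerically. That they generate in
any characteristic is the main theorem of \cite{Mo}. Independence in
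characteristic $p$ follows by specialization. Indeed, the coarse space is
projective over $\mathbb{Z}$, so a complete curve in characteristic zero
specializes to a $1$-cycle in characteristic $p$ with the same intersection
numbers. A relation in characteristic $p$ would thus give a numerical relation
in characteristic zero.

\subsection{The slope formula}
\label{subsec:slope}
Let $K=k(\!(\varpi)\!)$, and let $\KK$ be the completion of an algebraic closure
of $K$. Let $C$ be a smooth curve over $K$ with a semistable model, and let $X$
be the special fiber. The dual graph of $X$ is embedded as a skeleton $\Sigma$
in the Berkovich space $C_{\KK}^{\an}$, and there is a retraction onto $\Sigma$.
The points that specialize to a node form an open annulus, whose skeleton is the
corresponding open edge.

Let $f$ be a nonzero rational function on $C_{\KK}$. For a component $Z$ of $X$,
let $f_Z\in k(Z)^\times$ be the reduction of a scalar multiple of $f$ of
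absolute value $1$ at the vertex of $Z$. We use the following standard facts;
see \cite{BPR}, in particular Theorem~5.15 there.
\begin{enumerate}
\item[(S1)] The function $\log|f|$ is piecewise affine on $\Sigma$ with integer
slopes. The sum of its outgoing slopes at $y\in\Sigma$ is the number of zeros
minus the number of poles of $f$ that retract to $y$.
\item[(S2)] The order of $f_Z$ at a smooth point of $X$ is the number of zeros
minus the number of poles of $f$ that specialize to this point. Its order at a
branch of a node is the outgoing slope of $-\log|f|$ along the corresponding
edge.
\item[(S3)] Suppose that $|f|=1$ along an edge and that no zero or pole of $f$
specializes to the corresponding node. Then the reduction of $f$ takes the same
nonzero value on the two branches of this node.
\end{enumerate}

\section{Zeros of sections and cut points}
\label{sec:cut}

Let $C$ and $X$ be as in \S\ref{subsec:slope}. Let $x\in C(K)$ specialize to a
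smooth point of $X$, and let $\ell=(L,V)$ be a linear series of dimension $r$
defined over $K$. We regard $V$ as a $K$-vector space.

\begin{Definition}[cut point]
Consider the open annulus over a separating node of $X$, or the residue disc of
$x$ punctured at $x$. Choose a coordinate $T$ on it that is defined over $K$. A
\emph{cut point} is a point $\xi$ on its skeleton at which
$\log|T|/\log|\varpi|$ is irrational. The complement of $\xi$ in $C_\KK^{\an}$
has two connected components. The one that does not contain $x$ is the
\emph{left side} of $\xi$. For a nonzero $s\in V$, let $e_\xi(s)$ be the number
of zeros of $s$ on the left side of $\xi$.
\end{Definition}

Fix a nonzero $s_*\in V$, and define a norm on $V$ by
$\|s\|_\xi:=|(s/s_*)(\xi)|$. Near $\xi$, the function $s/s_*$ has a Laurent
expansion in $T$ with a unique dominant term. Summing (S1) over the left side
shows that the exponent of this term is $\pm(e_\xi(s)-e_\xi(s_*))$, with a sign
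that does not depend on $s$. Thus, for nonzero $s,s'\in V$, the following hold.
\begin{enumerate}
\item[(N1)] If $e_\xi(s)\neq e_\xi(s')$, then
$\|s\|_\xi/\|s'\|_\xi\notin|K^\times|$.
\item[(N2)] If $e_\xi(s)=e_\xi(s')$, then $\|s-cs'\|_\xi<\|s\|_\xi$ for some
$c\in K^\times$.
\end{enumerate}
By (N1), sections with distinct values of $e_\xi$ are linearly independent.
Hence $e_\xi$ takes at most $r+1$ values, and the nonzero values of
$\|\cdot\|_\xi$ lie in finitely many cosets of the discrete group $|K^\times|$.

The next lemma is a form of the simultaneous orthogonalization of two norms
\cite{GI}. It plays the role of the adapted bases in the theory of limit linear
series \cite{EH1}.

\begin{Lemma}
\label{lemma:basis}
Let $\xi$ and $\eta$ be cut points. Then $V$ has a basis $s_0,\ldots,s_r$ such
that the numbers $e_\xi(s_i)$ are pairwise distinct and the numbers
$e_\eta(s_i)$ are pairwise distinct.
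\end{Lemma}

\begin{proof}
Consider the bases of $V$ with a fixed determinant. All norms on $V$ are
equivalent, so the products $\prod_i\|s_i\|_\xi$ and $\prod_i\|s_i\|_\eta$ are
bounded below by a positive constant. They also lie in finitely many cosets of
$|K^\times|$. Thus we can choose a basis that minimizes the first product and,
subject to this, the second.

If $e_\xi(s_i)=e_\xi(s_j)$ with $i\neq j$, then by (N2) we can decrease the
first product by replacing $s_i$ with $s_i-cs_j$. Hence the $e_\xi(s_i)$ are
distinct.

Suppose that $e_\eta(s_i)=e_\eta(s_j)$ with $i\neq j$. Take $c$ with
$\|s_i-cs_j\|_\eta<\|s_i\|_\eta$; then $\|cs_j\|_\eta=\|s_i\|_\eta$. By (N1), we
have $\|cs_j\|_\xi\neq\|s_i\|_\xi$. If $\|cs_j\|_\xi<\|s_i\|_\xi$, we replace
$s_i$ with $s_i-cs_j$. Otherwise we replace $s_j$ with $s_j-c^{-1}s_i$. In both
cases the first product is unchanged and the second decreases. This is a
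contradiction.
\end{proof}

It follows that $e_\xi$ takes exactly $r+1$ values on $V\setminus\{0\}$. We
denote the set of these values by $E_\xi$.

\section{A specialization inequality for the defect}
\label{sec:blocks}

\subsection{Blocks and chains}

\begin{Definition}[block]
\label{def:block}
Let $P=\PP^1_k$, with coordinate $z$. Let $q_1,q_2\in k$ be any algebraically
independent elements. A \emph{block} is one of the following nodal curves,
marked at $0,\infty\in P$.
\begin{enumerate}
\item[(A)] The curve of genus one obtained from $P$ by gluing $1$ to $q_1$.
\item[(B)] A curve of genus two obtained from $P$ by gluing $t_1$ to $q_1t_1$
and $t_2$ to $q_2t_2$, where these are four distinct points of $k^\times$.
\item[(C)] The curve $P\cup P'$ of genus two, where $P'$ is a smooth rational
curve that meets $P$ at the three points $1,q_1,q_2$.
\end{enumerate}
\end{Definition}

\begin{Definition}[chain]
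Let $(Y,y)$ be a smooth pointed curve of positive genus, and let
$X_1,\ldots,X_n$ be blocks, with $n\geq1$. Glue $y$ to $0\in X_1$, glue
$\infty\in X_j$ to $0\in X_{j+1}$ for $j<n$, and mark $\infty\in X_n$. We call
the resulting stable pointed curve a \emph{chain based on $(Y,y)$}.
\end{Definition}

The goal of this section is the following proposition. Note that there is no
condition on the smoothing; in particular, the edge lengths of the skeleton are
arbitrary.

\begin{Proposition}
\label{prop:specialization}
Let $(C,x)$ be a smooth pointed curve over $K$. Suppose that it has a stable
model whose special fiber is a chain based on $(Y,y)$ with exactly $\nu$ blocks
of genus two. Then
\[
 b(C,x)\leq b(Y,y)+\nu .
\]
\end{Proposition}

\subsection{Exponential sums}

\begin{Lemma}
\label{lemma:exponential}
Let $\chi_1,\ldots,\chi_n$ be distinct Laurent monomials in algebraically
independent elements $q_1,q_2$. Let $c_1,\ldots,c_n\in k$, not all zero. Then
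$\sum_ic_i\chi_i^m=0$ for at most $n-1$ integers $m$.
\end{Lemma}

\begin{proof}
It suffices to show that $\det(\chi_i^{m_j})\neq0$ for distinct integers
$m_1,\ldots,m_n$. Give $q_1$ and $q_2$ real weights for which the $\chi_i$ have
distinct weights. By the rearrangement inequality, exactly one term in the
expansion of the determinant has maximal weight, and its coefficient is $\pm1$.
Thus the determinant is a nonzero Laurent polynomial in $q_1,q_2$ over the prime
field.
\end{proof}

We will combine Lemma~\ref{lemma:exponential} with the following identity. If
$u_0,u_1,u_2\in k$ are distinct and $h$ is a polynomial of degree at most one,
then
\begin{equation}
\label{eqn:three}
 \kappa_0h(u_0)+\kappa_1h(u_1)+\kappa_2h(u_2)=0,
\end{equation}
where $\kappa_0=u_1-u_2$, $\kappa_1=u_2-u_0$ and $\kappa_2=u_0-u_1$ are nonzero.

\subsection{Zeros on a block}
Let $(C,x)$ be as in Proposition~\ref{prop:specialization}, and let $\ell=(L,V)$
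be a linear series of dimension $r$ defined over $K$. Fix a block $X_j$. Let
$\xi$ be a cut point over the node $0\in X_j$. Let $\eta$ be a cut point over
the node $\infty\in X_j$ if $j<n$, and in the residue disc of $x$ if $j=n$. Take
a basis $s_0,\ldots,s_r$ as in Lemma~\ref{lemma:basis}, and set
\[
 m_i:=e_\xi(s_i),\qquad n_i:=e_\eta(s_i)-e_\xi(s_i).
\]
Then $n_i\geq0$ is the number of zeros of $s_i$ between $\xi$ and $\eta$. The
$m_i$ are pairwise distinct, and so are the $m_i+n_i$.

\begin{Lemma}
\label{lemma:block}
If $X_j$ is of type \textup{(A)}, then $\sum_in_i\geq r$. If $X_j$ is of type
\textup{(B)} or \textup{(C)}, then $\sum_in_i\geq2r-1$.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset\Sigma$ be the dual graph of $X_j$, and let $v$ be the vertex
of $P$. We retract $C_\KK^{\an}$ onto $\Gamma$ by contracting the rest of
$\Sigma$ to $v$. Similarly, a point that specializes to the part of the chain
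before (resp.\ after) $X_j$ is said to specialize to $0$ (resp.\ $\infty$) on
$P$.

Set $I:=\{i\mid n_i\leq1\}$. If $I=\emptyset$, there is nothing to prove. After
renumbering, we may assume that $0\in I$. For $i\in I$ we set $f_i:=s_i/s_0$,
and we define $y_i\in\Gamma$ as follows. If $n_i=1$, then $y_i$ is the
retraction of the zero of $s_i$ between $\xi$ and $\eta$. If $n_i=0$, then
$y_i=v$.

\smallskip
{\bf Step 1.}\quad
We show that, for $i\in I$, the function $|f_i|$ is constant on $\Gamma$ and
$y_i=y_0$. All zeros of $s_i$ that are not between $\xi$ and $\eta$ retract to
$v$. Since the divisor of $f_i$ has degree zero, it retracts to $[y_i]-[y_0]$.
By (S1), this is the divisor of the function $\log|f_i|$ on $\Gamma$.

Suppose that this function is not constant. Since $\Gamma$ has no bridge, at
least two directions leave the set where it attains its minimum. The slope along
each of them is at least one. Hence the positive part of its divisor has degree
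at least two, which is a contradiction. Thus $|f_i|$ is constant, and $y_i=y_0$.

We scale $f_i$ so that $|f_i|=1$ on $\Gamma$, and we write $\tilde f_i$ for its
reduction. By (S2), $\tilde f_i$ has order zero at all branches of the nodes of
$X_j$. If $n_i=1$ and the zero of $s_i$ between $\xi$ and $\eta$ specializes to
a point $c\in P\setminus\{\infty\}$ that is not a node of $X_j$, we set
$h_i:=z-c$. In all other cases we set $h_i:=1$. Comparing orders on
$P\setminus\{\infty\}$ by (S1) and (S2), we obtain
\begin{equation}
\label{eqn:reduction}
 \tilde f_i|_P=c_i\,z^{m_i-m_0}\,\frac{h_i(z)}{h_0(z)},\qquad c_i\in k^\times .
\end{equation}
Note that $h_0$ does not vanish at any branch of a node of $X_j$.

\smallskip
{\bf Step 2.}\quad
We show that $n_i=0$ for at most one $i$. Otherwise we may assume that
$n_0=n_1=0$. Then $\tilde f_1|_P=c_1z^m$ with $m=m_1-m_0\neq0$. In type (C),
$\tilde f_1|_{P'}$ has no zero or pole, so it is constant. In all types, (S3)
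gives $q_1^m=1$, which is impossible.

This proves the lemma for type (A). For types (B) and (C), it remains to show
that
\[
 S:=\sum_{i\in I}(2-n_i)\leq3 ,
\]
because $\sum_{i=0}^rn_i\geq2(r+1)-S$.

\smallskip
{\bf Step 3.}\quad
We argue according to the position of $y_0$. If $y_0\neq v$, then $n_i=1$ and
$h_i=1$ for all $i\in I$, so that $S=\#I$.

\smallskip
{\bf Case 1.}\quad
Suppose that $y_0$ lies in the interior of an edge. Assume that there is an
$i\in I$ with $i\neq0$. Then $\tilde f_i|_P=c_iz^m$ with $m\neq0$, and in type
(C) the function $\tilde f_i|_{P'}$ is constant. Property (S3) applies at all
other edges. In type (B) it gives $q_1^m=1$ or $q_2^m=1$. In type (C) it shows
that two of $1,q_1^m,q_2^m$ are equal. Both are impossible, and thus $S=1$.

\smallskip
{\bf Case 2.}\quad
Suppose that $X_j$ is of type (C) and that $y_0$ is the vertex of $P'$. Set
$(\chi_0,\chi_1,\chi_2):=(1,q_1,q_2)$. Choose a coordinate $u$ on $P'$ such that
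the point glued to $\chi_\alpha$ has a finite coordinate $u_\alpha$. By (S2), we
have $\tilde f_i|_{P'}=h_i'(u)/h_0'(u)$, where the $h_i'$ are polynomials of
degree at most one that do not vanish at any $u_\alpha$. By (S3),
\[
 h_i'(u_\alpha)=c_i\,h_0'(u_\alpha)\,\chi_\alpha^{m_i-m_0}\qquad(\alpha=0,1,2).
\]
Hence \eqref{eqn:three} gives
$\sum_\alpha\kappa_\alpha h_0'(u_\alpha)\chi_\alpha^{m_i-m_0}=0$ for every
$i\in I$. Lemma~\ref{lemma:exponential} shows that $S\leq2$.

\smallskip
{\bf Case 3.}\quad
Suppose that $y_0=v$. Let $M$ be the set of integers $m$ for which there is a
nonzero polynomial $h$ of degree at most one such that $F:=z^mh/h_0$ satisfies
\[
 \begin{cases}
 F(t_1)=F(q_1t_1)\ \text{ and }\ F(t_2)=F(q_2t_2)&\text{in type (B),}\\
 F(1)=F(q_1)=F(q_2)&\text{in type (C).}
 \end{cases}
\]
In type (C), each $\tilde f_i|_{P'}$ is constant. Thus, in both types,
\eqref{eqn:reduction} and (S3) give $m_i-m_0\in M$ for all $i\in I$. If $n_i=0$,
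then $h_i=1$, and taking $h=z$ shows that $m_i-m_0-1\in M$ as well.

The integers so obtained are distinct. Indeed, suppose that $n_i=0$ and that
$m_{i'}=m_i-1$ for some $i'\in I$. Then $n_{i'}=1$ by Step~2, and hence
$m_{i'}+n_{i'}=m_i+n_i$. This contradicts the choice of the basis. Therefore
$S\leq\#M$.

In type (C), the common value of $F$ at $1,q_1,q_2$ is nonzero, because $h$
cannot have three zeros. Applying \eqref{eqn:three} with
$u_\alpha=\chi_\alpha$, we get
$\sum_\alpha\kappa_\alpha h_0(\chi_\alpha)\chi_\alpha^{-m}=0$. Thus $\#M\leq2$
by Lemma~\ref{lemma:exponential}.

In type (B), for $\alpha=1,2$ we set
\[
 \theta_\alpha:=\frac{h_0(t_\alpha)}{h_0(q_\alpha t_\alpha)}\,q_\alpha^m .
\]
The two conditions on $F$ read
$h(t_\alpha)=\theta_\alpha h(q_\alpha t_\alpha)$. These are two linear equations
for the two coefficients of $h$. They have a nonzero solution only if
\[
 t_2(1-\theta_1)(1-q_2\theta_2)-t_1(1-q_1\theta_1)(1-\theta_2)=0 .
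\]
The left-hand side is a linear combination of $1$, $q_1^m$, $q_2^m$ and
$(q_1q_2)^m$ whose coefficients do not depend on $m$. The coefficient of $1$ is
$t_2-t_1\neq0$. Thus $\#M\leq3$ by Lemma~\ref{lemma:exponential}. This completes
the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:specialization}}
Take a linear series $\ell=(L,V)$ with $\rho(\ell,x)=-b(C,x)$, and let $r$ be
its dimension. A finite extension of $K$ is again a Laurent series field over
$k$, and it does not change the stable reduction. Hence we may assume that
$\ell$ is defined over $K$.

We choose cut points $\xi_0,\ldots,\xi_n$, where $\xi_{j-1}$ lies over the node
$0\in X_j$ and $\xi_n$ lies in the residue disc of $x$. The choice of $\xi_0$
and $\xi_n$ is made precise below. Let $g_j$ be the arithmetic genus of
$Y\cup X_1\cup\cdots\cup X_j$, and set
\[
 \rho_j:=\sum_{e\in E_{\xi_j}}e-rg_j-\frac{r(r+1)}2 .
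\]

{\bf Step 1.}\quad
We choose $\xi_0$ so that $\rho_0\geq-b(Y,y)$. Fix a nonzero $s_*\in V$. Let
$D_*$ be the effective divisor on $Y\setminus\{y\}$ obtained by specializing
those zeros of $s_*$ that specialize to $Y\setminus\{y\}$. The reductions
$(s/s_*)_Y$ of the nonzero $s\in V$, together with $0$, form a $k$-subspace
$\tilde V\subset k(Y)$ of dimension $r+1$. By (S2), the divisor
$\operatorname{div}((s/s_*)_Y)+D_*$ on $Y\setminus\{y\}$ is the specialization
of the zeros of $s$ over $Y\setminus\{y\}$. In particular it is effective. Thus,
for large $N$, the pair $\tilde\ell:=(\OO_Y(D_*+Ny),\tilde V)$ is a linear
series of dimension $r$ on $Y$.

Take $r+1$ elements of $V$ whose reductions realize the zero numbers of
$\tilde\ell$. Choose $\xi_0$ so close to the vertex of $Y$ that none of these
sections has a zero in the part of the annulus between this vertex and $\xi_0$.
Then $E_{\xi_0}$ is the set of zero numbers of $\tilde\ell$. By \eqref{eqn:rho},
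we have $\rho_0=\rho(\tilde\ell,y)\geq-b(Y,y)$.

\smallskip
{\bf Step 2.}\quad
Take a basis of $V$ with distinct orders of vanishing at $x$. Choose $\xi_n$ so
close to $x$ that all zeros of these sections other than $x$ lie on the left
side of $\xi_n$. Then $E_{\xi_n}$ is the set of zero numbers of $\ell$, and
$\rho_n=\rho(\ell,x)$.

\smallskip
{\bf Step 3.}\quad
We apply Lemma~\ref{lemma:block} to $X_j$ with $\xi=\xi_{j-1}$ and $\eta=\xi_j$.
The basis used there realizes both $E_{\xi_{j-1}}$ and $E_{\xi_j}$, so that
\[
 \rho_j-\rho_{j-1}=\sum_{i=0}^rn_i-r(g_j-g_{j-1}).
\]
This is at least $0$ in type (A), and at least $-1$ in types (B) and (C).
Summing over $j$, we obtain $\rho(\ell,x)\geq-b(Y,y)-\nu$. \qed

\begin{Corollary}
\label{cor:closure}
Let $X$ be a chain of genus $g$ based on $(Y,y)$ with $\nu$ blocks of genus two.
If $[X]$ lies in the closure in $\Mbar_{g,1}$ of the locus
$\{b\geq c\}\subset\M_{g,1}$, then $b(Y,y)+\nu\geq c$.
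\end{Corollary}

\begin{proof}
In an \'etale chart of $\Mbar_{g,1}$, take a curve through $[X]$ whose generic
point lies in $\{b\geq c\}$. Normalizing and completing it gives a stable
pointed curve over $k[\![\varpi]\!]$ with special fiber $X$ and with smooth
generic fiber of defect at least $c$. Now apply
Proposition~\ref{prop:specialization}.
\end{proof}

\section{Curves of low genus}
\label{sec:low}

\begin{Proposition}
\label{prop:low}
We have $b(C,x)\leq0$ if $g=1$, and $b(C,x)\leq1$ if $g=2$. Further, $B_3$ has
codimension at least two in $\M_{3,1}$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lemma:defect}, it suffices to consider a complete series $|L|$ of
degree $2g-1$. Let $e_0<\cdots<e_{g-1}$ be its zero numbers. Note that the line
bundle $L(-(2g-1-e_i)x)$ has degree $e_i$ and has $i+1$ independent sections.

If $g=1$, then $\rho(|L|,x)=e_0\geq0$. If $g=2$, then $e_1\geq2$, because a line
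bundle of degree at most one has at most one independent section. Hence
$\rho(|L|,x)=e_0+e_1-3\geq-1$.

Suppose that $g=3$ and that $\rho(|L|,x)=e_0+e_1+e_2-9\leq-2$. We claim that one
of the following holds:
\begin{enumerate}
\item[(i)] $C$ is hyperelliptic and $h^0(\OO_C(2x))=2$;
\item[(ii)] $C$ is not hyperelliptic and $\omega_C\cong\OO_C(4x)$.
\end{enumerate}
If $e_0=0$, then $L\cong\OO_C(5x)$, and $e_0,e_1,e_2$ are the first three
elements of the Weierstrass semigroup of $x$. Their sum is at most $7$ only for
$(0,2,4)$ and $(0,3,4)$. The first case is (i). In the second case
$\omega_C\cong\OO_C(4x)$ and $h^0(\OO_C(2x))=1$. Then $C$ is not hyperelliptic,
since on a hyperelliptic curve $4x$ would be a sum of two members of the
hyperelliptic pencil. Thus (ii) holds.

If $e_0\geq1$, then $e_1=2$ and $e_2\leq4$. Hence $H:=L(-3x)$ is a hyperelliptic
pencil, and $H(2x)$ has degree four and three independent sections. It follows
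that $H(2x)\cong\omega_C\cong H^{\otimes2}$, which gives (i). This proves the
claim.

The hyperelliptic locus has dimension at most $5$, and a hyperelliptic curve has
only finitely many points as in (i). In case (ii), $C$ is a plane quartic with a
hyperflex at $x$. The quartics that meet a fixed line only at a fixed point, or
contain this line, form a $\PP^{10}$. The stabilizer of this flag in
$\mathrm{PGL}_3$ has dimension $5$, and it acts with finite stabilizers on the
smooth quartics. Thus both loci have dimension at most $5$, while
$\dim\M_{3,1}=7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{A complete family of chains}
Fix algebraically independent $q_1,q_2\in k$. On $\PP^1_t\times\PP^1_z$,
regarded as a family over the $t$-line, we consider the six sections
\[
 z=0,\quad z=\infty,\quad z=1,\quad z=q_1,\quad z=t,\quad z=q_2t .
\]
They meet only at the following six points, where they have distinct tangent
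directions.
\begin{itemize}
\item At $t=0$, the sections $0$, $t$ and $q_2t$ meet.
\item At $t=\infty$, the sections $\infty$, $t$ and $q_2t$ meet.
\item At each of $t=1,\ q_1,\ q_2^{-1},\ q_1q_2^{-1}$, one of the sections
$1,q_1$ meets one of the sections $t,q_2t$.
\end{itemize}
Blowing up these points gives a family of stable six-pointed rational curves. We
glue the section $1$ to the section $q_1$, and the section $t$ to the section
$q_2t$. This gives a family $(T_t)_{t\in\PP^1}$ of stable curves of genus two,
marked at $0$ and $\infty$.

\begin{Lemma}
\label{lemma:family}
Each $T_t$ is a block of type \textup{(B)}, a block of type \textup{(C)}, or two
blocks of type \textup{(A)} joined end to end. The cotangent bundle along the
section $\infty$ has degree one.
\end{Lemma}

\begin{proof}
Away from the six special values, $T_t$ is of type (B). At $t=0$ and at
$t=\infty$, it consists of two blocks of type (A), with ratios $q_1$ and $q_2$.
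At each of the other four values, the exceptional curve meets the original fiber
in three points after the gluing. These points are, respectively,
\[
 \{1,q_1,q_2\},\quad\{1,q_1,q_1q_2\},\quad
 \{1,q_1,q_2^{-1}\},\quad\{1,q_1,q_1q_2^{-1}\}.
\]
In each case the last two are algebraically independent, so $T_t$ is of type
(C). Finally, the section $\infty$ has self-intersection $0$ on
$\PP^1\times\PP^1$ and contains exactly one of the blown-up points. Its strict
transform has self-intersection $-1$.
\end{proof}

\subsection{The induction}
We prove Theorem~\ref{thm:main} by induction on $g$. By
Lemma~\ref{lemma:defect} and Proposition~\ref{prop:low}, we may assume that
$g\geq4$ and that $B_{g-1}$ has codimension at least two. To argue by
contradiction, suppose that $B_g$ contains an irreducible divisor $D$ of
$\M_{g,1}$. Its closure $\overline{D}$ is an effective Cartier divisor on
$\Mbar_{g,1}$.

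Fix a smooth pointed curve $(Y_1,y_1)$ of genus one. Its defect is at most $0$
by Proposition~\ref{prop:low}. Fix also a block $N$ of type (A), and let
\[
 \jmath:\Mbar_{g-1,1}\longrightarrow\Mbar_{g,1}
\]
be the morphism that glues the marked point to $0\in N$ and marks $\infty\in N$.

\smallskip
{\bf Step 1.}\quad
We show that $\jmath^{-1}(\overline{D})=\emptyset$. This set is the zero locus
of a section of a line bundle, so each of its components has codimension at most
one.

Let $X$ be the chain based on $(Y_1,y_1)$ with $g-2$ blocks equal to $N$. By
Corollary~\ref{cor:closure}, we have $\jmath([X])\notin\overline{D}$. On the
other hand, $[X]$ lies on each of the boundary divisors
$\Delta_0,\ldots,\Delta_{g-2}$ of $\Mbar_{g-1,1}$. Hence
$\jmath^{-1}(\overline{D})$ contains no boundary divisor, and each of its
components meets $\M_{g-1,1}$.

If $(Y,y)\in\M_{g-1,1}$ lies in $\jmath^{-1}(\overline{D})$, then
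Corollary~\ref{cor:closure} with $\nu=0$ gives $b(Y,y)\geq2$. Thus
$\jmath^{-1}(\overline{D})\cap\M_{g-1,1}\subset B_{g-1}$. By the induction
hypothesis, $\jmath^{-1}(\overline{D})$ has no component at all.

\smallskip
{\bf Step 2.}\quad
We show that $[\overline{D}]=c\,\psi$ for some $c\in\QQ$. Since $N$ is constant,
the usual formulas for gluing morphisms give
\begin{gather*}
 \jmath^*\psi=0,\qquad \jmath^*\lambda=\lambda,\qquad
 \jmath^*\delta_0=\delta_0,\\
 \jmath^*\delta_1=-\psi,\qquad
 \jmath^*\delta_i=\delta_{i-1}\quad(2\leq i\leq g-1).
\end{gather*}
As $g-1\geq3$, Theorem~\ref{thm:picard} applies to both spaces. It shows that
the kernel of $\jmath^*$ on $\Pic(\Mbar_{g,1})\otimes\QQ$ is spanned by $\psi$.
By Step~1, we have $\jmath^*[\overline{D}]=0$.

\smallskip
{\bf Step 3.}\quad
We show that $c=0$. Take the chain based on $(Y_1,y_1)$ with $g-3$ blocks equal
to $N$, glue its marked point to $0\in T_t$, and mark $\infty\in T_t$. This
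defines a morphism $\gamma:\PP^1\to\Mbar_{g,1}$. By Lemma~\ref{lemma:family},
each $\gamma(t)$ is a chain based on $(Y_1,y_1)$ with at most one block of genus
two. By Corollary~\ref{cor:closure}, the image of $\gamma$ is disjoint from
$\overline{D}$. Since $\deg\gamma^*\psi=1$, we obtain
\[
 c=\deg\gamma^*[\overline{D}]=0 .
\]

Thus some positive multiple of $\overline{D}$ is the divisor of a regular
function on $\Mbar_{g,1}$. Every such function is constant, so that
$\overline{D}=\emptyset$. This contradiction completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Complementary results}
\label{sec:complementary}

\subsection{Proof of Theorem~\ref{thm:ramification}}
We first bound dimensions in terms of the defect. The argument is the usual one
of cutting by Schubert divisors.

\begin{Lemma}
\label{lemma:dimension}
For any smooth pointed curve $(C,x)$ of genus $g\geq1$ and any $n\geq0$, we have
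\[
 \dim\{\ell\in G^r_d(C)\mid w(\ell,x)\geq n\}\leq\rho(g,r,d)-n+b(C,x).
\]
\end{Lemma}

\begin{proof}
Let $Z\subset G^r_d(C)$ be an irreducible closed subset of positive dimension,
and let $a_0<\cdots<a_r$ be the vanishing sequence at $x$ of its general member.
Let $Z'\subset Z$ be the locus where the weight at $x$ is larger than for the
general member. We claim that $Z'$ is nonempty and of codimension one in $Z$.

Locally on $Z$, choose a basis of $V$ and trivialize $L$ along $(d+1)x$. Then
$Z'$ is the zero locus of the determinant formed by the Taylor coefficients of
orders $a_0,\ldots,a_r$. Thus it suffices to show that $Z'\neq\emptyset$.
Suppose that $Z'=\emptyset$. Each member of $Z$ has a section of order $a_r$ at
$x$, unique up to scalar. Its remaining zeros define a morphism from $Z$ to a
symmetric power of the affine curve $C\setminus\{x\}$. Since $Z$ is complete,
this morphism is constant, and hence $L$ is constant on $Z$. Then $Z$ lies in a
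Schubert cell of a Grassmannian of subspaces of $H^0(L)$. Such a cell is affine,
so $Z$ is a point. This contradiction proves the claim.

Now suppose that the locus in the lemma has a component of dimension $m$.
Applying the claim $m$ times, we find a series $\ell$ with $w(\ell,x)\geq n+m$.
Then $n+m-\rho(g,r,d)\leq b(C,x)$.
\end{proof}

By Corollary~\ref{cor:closure}, applied to a chain of blocks of type (A) based
on a curve of genus one, the open set $\{b\leq0\}\subset\M_{g,1}$ is nonempty.
Together with Theorem~\ref{thm:main}, this shows that a general curve $C$ has
$b(C,x)\leq1$ for all $x$, and $b(C,x)\leq0$ for all but finitely many $x$.

Consider the projection to $C$ of the locus in
Theorem~\ref{thm:ramification}(1). By Lemma~\ref{lemma:dimension}, all but
finitely many of its fibers have dimension at most $\rho-n$, and the others have
dimension at most $\rho-n+1$. This proves (1).

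Every component of $G^r_d(C)$ has dimension at least $\rho$, because $G^r_d(C)$
is a degeneracy locus of expected dimension $\rho$. By (1) with $n=2$, a general
member $\ell$ of a component has no point of weight at least two. By (1) with
$n=1$, it has only finitely many points of weight one. Thus the Wronskian of
$\ell$, formed with the Hasse derivatives of orders $0,\ldots,r$, is a nonzero
section of $L^{\otimes(r+1)}\otimes\omega_C^{\otimes r(r+1)/2}$. This line
bundle has degree $(r+1)(d+r(g-1))$.

By \cite[Theorem~1.5]{SV}, the Wronskian has order exactly $w(\ell,x)$ at $x$ if
$\det\bigl(\binom{a_i}{j}\bigr)_{0\leq i,j\leq r}$ is nonzero in $k$. This
determinant equals $1$ at a point of weight zero. At a point of weight one, the
vanishing sequence is $(0,\ldots,r-1,r+1)$, and the determinant equals $r+1$.
This proves (2). \qed

\subsection{Sharpness}
The bound in Corollary~\ref{cor:main}(2) is attained in every genus $g\geq2$.
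Indeed, the canonical series of a general curve has $\rho=0$, and its Wronskian
is a nonzero section of a line bundle of positive degree. Hence it has a point
of positive weight.

The codimension in Theorem~\ref{thm:main} is attained for $g=3$, by both loci in
the proof of Proposition~\ref{prop:low}. The first of them consists of pointed
curves of defect at least three. Thus the locus $\{b\geq3\}$ need not have
codimension three. We make no claim about higher codimension in larger genus. In
particular, we do not extend Edidin's theorem \cite{Ed} to positive
characteristic.

\subsection{Flag curves in positive characteristic}
\label{subsec:flag}
Suppose that $k$ has characteristic $p>0$. Let $X$ be a projective line with
elliptic tails $E_1,\ldots,E_g$ attached at points $z_1,\ldots,z_g$. On the
line, take the pencil spanned by $1$ and $z^p$. It has vanishing sequence
$(0,p)$ at every point. On $E_i$, take the pencil $(p-2)z_i+|2z_i|$, which has
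vanishing sequence $(p-2,p)$ at $z_i$. These pencils form a crude limit linear
series of degree $p$ in the sense of \cite{EH1}, whereas
\[
 \rho(g,1,p)=2p-g-2
\]
is arbitrarily negative for large $g$. Thus limit linear series cannot show that
the flag curves avoid the closure of the Brill--Noether loci in characteristic
$p$. This is why we use the family $(T_t)$ in their place.

\begin{thebibliography}{99}

\bibitem{AC1} E.~Arbarello and M.~Cornalba,
\emph{The Picard groups of the moduli spaces of curves},
Topology \textbf{26} (1987), 153--171.

\bibitem{AC2} E.~Arbarello and M.~Cornalba,
\emph{Calculating cohomology groups of moduli spaces of curves via algebraic
geometry}, Publ. Math. IH\'ES \textbf{88} (1998), 97--127.

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff,
\emph{On the structure of non-Archimedean analytic curves},
Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{CL} A.~Cela and C.~Lian,
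\emph{Brill--Noether existence with secants}, arXiv:2609.26713.

\bibitem{COP} M.~Chan, B.~Osserman and N.~Pflueger,
\emph{The Gieseker--Petri theorem and imposed ramification},
Bull. Lond. Math. Soc. \textbf{51} (2019), 945--960.

\bibitem{CDPR} F.~Cools, J.~Draisma, S.~Payne and E.~Robeva,
\emph{A tropical proof of the Brill--Noether theorem},
Adv. Math. \textbf{230} (2012), 759--776.

\bibitem{DM} P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{Ed} D.~Edidin,
\emph{Brill--Noether theory in codimension-two},
J. Algebraic Geom. \textbf{2} (1993), 25--67.

\bibitem{EH1} D.~Eisenbud and J.~Harris,
\emph{Limit linear series: basic theory},
Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{EH2} D.~Eisenbud and J.~Harris,
\emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$},
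Invent. Math. \textbf{90} (1987), 359--387.

\bibitem{EH3} D.~Eisenbud and J.~Harris,
\emph{Irreducibility of some families of linear series with Brill--Noether
number $-1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 33--53.

\bibitem{Fa} G.~Farkas,
\emph{Brill--Noether with ramification at unassigned points},
J. Pure Appl. Algebra \textbf{217} (2013), 1838--1843.

\bibitem{GI} O.~Goldman and N.~Iwahori,
\emph{The space of $\mathfrak{p}$-adic norms},
Acta Math. \textbf{109} (1963), 137--177.

\bibitem{Kn} F.~Knudsen,
\emph{The projectivity of the moduli space of stable curves, II and III},
Math. Scand. \textbf{52} (1983), 161--199 and 200--212.

\bibitem{Mo} A.~Moriwaki,
\emph{The $\QQ$-Picard group of the moduli space of curves in positive
characteristic}, Internat. J. Math. \textbf{12} (2001), 519--534.

\bibitem{Ne} A.~Neeman,
\emph{Weierstrass points in characteristic $p$},
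Invent. Math. \textbf{75} (1984), 359--376.

\bibitem{Os1} B.~Osserman,
\emph{Rational functions with given ramification in characteristic $p$},
Compos. Math. \textbf{142} (2006), 433--450.

\bibitem{Os2} B.~Osserman,
\emph{A simple characteristic-free proof of the Brill--Noether theorem},
Bull. Braz. Math. Soc. \textbf{45} (2014), 807--818.

\bibitem{Pf} N.~Pflueger,
\emph{Special divisors on marked chains of cycles},
J. Combin. Theory Ser. A \textbf{150} (2017), 182--207.

\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{We} G.~Welters,
\emph{A theorem of Gieseker--Petri type for Prym varieties},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 671--683.

\end{thebibliography}

\end{document}
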